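\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A logarithmic saving for the prime geodesic theorem in square mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the error term in the prime geodesic theorem for $\PSL_2(\ZZ)$ has square mean $O(A^{7/6}(\log A)^{-1/10})$ over $[A,2A]$, improving the bound $O_\eps(A^{7/6+\eps})$ of Balog--Bir\'o--Harcos--Maga. We also improve their short interval estimates, in one range by a power of $A$.
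\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 11L05, 11M36}
\keywords{Prime geodesic theorem, spectral exponential sums, Kloosterman sums}

\maketitle

\section{Introduction}

This note sharpens the known square mean estimate for the remainder in the prime geodesic theorem on the modular surface. Put $\Gamma:=\PSL_2(\ZZ)$ and
\[\Psi_\Gamma(X):=\sum_{NP\leq X}\log NP_0,\]
where $P$ runs through the hyperbolic conjugacy classes of $\Gamma$, $NP$ is the norm, and $P_0$ is the primitive class of which $P$ is a power. The estimate $\Psi_\Gamma(X)=X+O_\eps(X^{\delta+\eps})$ was obtained with $\delta=35/48$ by Iwaniec~\cite{Iw}, $7/10$ by Luo--Sarnak~\cite{LuSa}, $71/102$ by Cai~\cite{Ca}, and $25/36$ by Soundararajan--Young~\cite{SoYo}. Slightly smaller values appear in the recent preprints of Acosta Reche~\cite{AR} and Kaneko~\cite{Kan}, and $\delta=1/2$ is expected. For the square mean of the remainder over $[A,2A]$, Cherubini--Guerreiro~\cite{ChGu} proved the bound $O_\eps(A^{5/4+\eps})$, and Balog--Bir\'o--Harcos--Maga~\cite[Th.~1]{BBHM} reduced it to $O_\eps(A^{7/6+\eps})$. To our knowledge this has not been improved since. We show that the square mean is in fact $o(A^{7/6})$. Throughout, we write
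\[\kappa:=1-\frac{8}{3\pi}=0.1511\dots\]

\begin{theorem}\label{thm1} For $A>2$ we have, with an absolute implied constant,
\[\frac1A\int_A^{2A}\left|\Psi_\Gamma(X)-X\right|^2dX\ll\frac{A^{7/6}}{(\log A)^{2\kappa/3}},\qquad\frac{2\kappa}{3}=0.1007\dots\]
\end{theorem}

The saving comes from the fact, discovered by Fouvry--Michel~\cite{FoMi}, that Kloosterman sums $S(m,1;c)$ are on average smaller than $\sqrt c$ by a power of $\log c$. Sharp forms of their estimate are due to Jiang--Lau~\cite{JiLa}, Xi~\cite{Xi} and Sono~\cite{So}, and Sono used it to gain a power of the logarithm in Kuznetsov's bound for $\sum_{c\leq x}S(m,n;c)/c$. Lower bounds of Fouvry--Michel were applied earlier to the number variance of the eigenvalues by Li--Sarnak~\cite{LiSa}. To carry so small a saving over to $\Psi_\Gamma$, we have to remove the harmonic weights and the smoothing from Kuznetsov's formula at the cost of a bounded factor only.

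For short intervals we prove the following.

\begin{theorem}\label{thm2} For $A>2$ and $\eps>0$ we have
\[\frac1A\int_A^{2A}\left|\Psi_\Gamma(X)-\Psi_\Gamma(X-\eta X)-\eta X\right|^2dX\ll_\eps
\begin{cases}
A^{5/4}\eta^{1/2}(\log A)^{-\kappa},&A^{-3/8}\leq\eta\leq A^{-1/6};\\
A^{13/8+\eps}\eta^{3/2},&A^{-5/12}\leq\eta<A^{-3/8};\\
A^{1+\eps},&0<\eta<A^{-5/12}.
\end{cases}\]
\end{theorem}

The bound in \cite[Th.~2]{BBHM} is $A^{5/4+\eps}\eta^{1/2}$. In \cite[Remark~1]{BBHM} it is refined, by means of a result of Balkanova--Frolenkov~\cite{BaFr}, to $A^{5/3+\eps}\eta^{3/2}$ for $A^{-4/9}\leq\eta<A^{-5/12}$ and to $A^{1+\eps}$ for $A^{-1/2}\log^2A\leq\eta<A^{-4/9}$. Thus Theorem~\ref{thm2} saves a power of $A$ when $\eta=A^{-\vartheta}$ with $3/8<\vartheta<4/9$, and it extends the range of the expected bound $A^{1+\eps}$ from $\eta<A^{-4/9}$ to $\eta<A^{-5/12}$.

\begin{remark} One expects $A^{1+\eps}$ in Theorem~\ref{thm1} as well. We do not prove this, nor do we lower the exponent $7/6$. Remark~\ref{remark2} describes what the method would need in order to do so.
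\end{remark}

Our approach descends from that of \cite{Iw,LuSa,ChGu,BBHM}. In Section~\ref{section2} we remove the harmonic weights, and in Section~\ref{section3} we estimate Dirichlet polynomials whose coefficients are Kloosterman sums. These are combined in Section~\ref{section4} into a bound for spectral exponential sums, Theorem~\ref{thm3}. From it we derive Theorem~\ref{thm1} and the first case of Theorem~\ref{thm2} in Section~\ref{section5}. The other two cases are treated in Section~\ref{section6}, without spectral theory.

In the proofs we assume, as we may, that $A$ is large. The letter $\eps$ denotes a small positive number, not necessarily the same in each formula, and implied constants depend at most on $\eps$. We write $\tilde w$ for the Mellin transform of $w$, $d(n)$ for the divisor function, and $e(x):=e^{2\pi ix}$.

\section{Removal of the harmonic weights}\label{section2}

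We fix an orthonormal basis $\{u_j\}$ of Hecke--Maass cusp forms for $\Gamma$, with Laplace eigenvalues $1/4+t_j^2$ (where $t_j>1$) and Hecke eigenvalues $\lambda_j(n)$. As in \cite{BBHM}, we put
\[L(s,\sym^2u_j):=\zeta(2s)\sum_{k=1}^\infty\frac{\lambda_j(k^2)}{k^s},\qquad\alpha_j:=\frac{2}{L(1,\sym^2u_j)}.\]
If $h$ is even, entire, and rapidly decaying in horizontal strips, then Kuznetsov's formula \cite[Th.~1]{Ku} states that
\begin{equation}\label{kuznetsov}\begin{split}
&\sum_j\alpha_j\lambda_j(m)h(t_j)+\frac1\pi\int_\RR\sum_{ab=m}\Bigl(\frac ab\Bigr)^{it}\frac{h(t)\,dt}{|\zeta(1+2it)|^2}\\
&\qquad=\frac{\delta_{m,1}}{\pi^2}\int_\RR t\tanh(\pi t)h(t)\,dt
+\frac{2i}{\pi}\sum_{c=1}^\infty\frac{S(m,1;c)}{c}\int_\RR J_{2it}\Bigl(\frac{4\pi\sqrt m}{c}\Bigr)\frac{t\,h(t)}{\cosh(\pi t)}\,dt.
\end{split}\end{equation}
We shall use Weil's bound $|S(m,n;c)|\leq d(c)\sqrt c$ for $\gcd(n,c)=1$, and the following consequence of Poisson's integral for the Bessel function: on any fixed vertical line $\Re\nu>-1/2$,
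\begin{equation}\label{poisson}
J_\nu(x)\ll\frac{x^{\Re\nu}}{|\Gamma(\nu+1/2)|},\qquad x>0.
\end{equation}

We first record that
\begin{equation}\label{local}
\sum_j(1+\alpha_j)\,e^{-(t_j-\tau)^2}\ll1+\tau,\qquad\tau\geq0.
\end{equation}
The unweighted part follows from Weyl's law in the form $\#\{j:t_j\leq T\}=T^2/12-(2/\pi)T\log T+O(T)$, see \cite[Th.~7.3]{Ve}. For the weighted part, take $m=1$ and $h(t)=e^{-(t-\tau)^2}+e^{-(t+\tau)^2}$ in \eqref{kuznetsov}. The integral on the left is nonnegative, and the first integral on the right is $O(1+\tau)$. After a shift to $\Im t=-1/3$, the last integral is $O((1+\tau)^{1/3}c^{-2/3})$ by \eqref{poisson} and Stirling's formula, so Weil's bound finishes the proof.

Fix a smooth function $w:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. For $K\geq1$ we define $r_j(K)$ by
\begin{equation}\label{weights}
1=\frac{\zeta(2)}{2}\,\alpha_j\Biggl(\sum_{k\leq K}w\Bigl(\frac kK\Bigr)\frac{\lambda_j(k^2)}{k}+r_j(K)\Biggr).
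\end{equation}
It is essential that the first term in the next bound carries no factor $U^\eps$.

\begin{lemma}\label{lemma1} For $K,U\geq1$ we have
\[\sum_{t_j\leq U}\alpha_j|r_j(K)|^2\ll\frac{U^2}{K}+U^{1+\eps}.\]
\end{lemma}

\begin{proof} Denote the left hand side by $\|r(K)\|_U^2$. The only pole of $\tilde w$ is a simple one at $0$, with residue $1$. Hence
\[r_j(K)=-\frac1{2\pi i}\int_{(-1/2)}\frac{L(1+s,\sym^2u_j)}{\zeta(2+2s)}\,\tilde w(s)K^s\,ds.\]
We have $\alpha_j\ll t_j^\eps$ by \cite{HoLo}, and $1/\zeta(1+iv)\ll\log(2+|v|)$. Moreover, by \cite[(33)]{LuSa} (in the form used in \cite[\S3]{BBHM}),
\[\sum_{t_j\leq U}|L(1/2+iv,\sym^2u_j)|^2\ll U^{2+\eps}(1+|v|)^{5+\eps}.\]
As $\tilde w$ decays rapidly, Minkowski's inequality gives $\|r(K)\|_U^2\ll U^{2+\eps}/K$. This is $O(U^{1+2\eps})$ when $K>U^{1-\eps}$.

Now let $K\leq U^{1-\eps}$. The spectral large sieve \cite[Th.~2]{DeIw} states that
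\[\sum_{t_j\leq U}\alpha_j\Biggl|\sum_{M<m\leq2M}a_m\lambda_j(m)\Biggr|^2\ll(U^2+M^{1+\eps})\sum_{M<m\leq2M}|a_m|^2.\]
The difference $r_j(K)-r_j(2K)$ is a linear combination of the $\lambda_j(k^2)$ with $K/2<k<2K$, whose coefficients are $O(1/K)$ and independent of $j$. Therefore
\[\|r(K)-r(2K)\|_U^2\ll(U^2+K^{2+2\eps})/K\ll U^2/K.\]
We apply this to $K,2K,4K,\dots$ until $U^{1-\eps}$ is exceeded, and then use the first part of the proof. By the triangle inequality, $\|r(K)\|_U\ll UK^{-1/2}+U^{1/2+\eps}$.
\end{proof}

\section{Kloosterman sums in square mean}\label{section3}

For a positive integer $k$, let $F(c):=|S(k^2,1;c)|/\sqrt c$. All estimates in this section are uniform in $k$. The first one is a special case of \cite[Cor.~3.6]{JiLa}; see also \cite[\S3]{So}. Since these are preprints, we give a proof from published results, along the lines of \cite{So}.

\begin{lemma}\label{lemma2} For $x\geq1$ and $0<H\leq x$ we have
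\[\sum_{x\leq c\leq x+H}F(c)\ll H(\log2x)^{-\kappa}+x^\eps.\]
\end{lemma}

\begin{proof} We may assume that $x$ is large and $H\geq x^\eps$, and we may omit the term $c=x$. For coprime $a,b$ we have
\begin{equation}\label{twisted}
S(m,1;ab)=S(m\bar b^2,1;a)\,S(m\bar a^2,1;b).
\end{equation}
Consequently, the average over reduced residue classes
\[G(a):=\frac1{\varphi(a)}\sideset{}{^*}\sum_{u\bmod a}\frac{|S(k^2u^2,1;a)|}{\sqrt a}\]
is multiplicative in $a$. It satisfies $G(a)\leq d(a)$, and for primes
\begin{equation}\label{satotate}
G(p)\leq1-\kappa+O(p^{-1/4}).
\end{equation}
Indeed, if $p\mid k$, then $G(p)=p^{-1/2}$. Otherwise $G(p)$ does not depend on $k$, and \eqref{satotate} is \cite[Lemme~2.4]{FoMi}, a consequence of Katz's vertical Sato--Tate law \cite{Kat}.

Put $z:=H^{1/4}$, so that $F(c)\leq d(c)\ll z^{1/8}$. The number of $c$ divisible by a prime power $p^\ell>z^{1/2}$ with $p\leq z^{1/2}$ is at most
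\[\sum_{p\leq z^{1/2}}\left(\frac{H}{\max(z^{1/2},p^2)}+1\right)\ll Hz^{-1/4},\]
so these $c$ can be discarded. For any other $c$, multiply together the prime powers $p^\ell\parallel c$ in increasing order of $p$, for as long as the product stays at most $z$. Call the product $a$, and write $c=ab$. Let $y_a:=z^{1/2}$ if $a\leq z^{1/2}$, and let $y_a$ be the largest prime factor of $a$ otherwise. In both cases all prime factors of $b$ exceed $y_a$.

By \eqref{twisted}, $F(ab)\leq d(b)|S(k^2\bar b^2,1;a)|/\sqrt a$. We split the sum over $b$ into reduced residue classes modulo $a$. Shiu's theorem \cite[Th.~1]{Sh} says that if $f$ is multiplicative with $0\leq f\leq d$, then for $\gcd(u,a)=1$, $Y^\eps\leq V\leq Y$ and $a\leq V^{1/2}$,
\[\sum_{\substack{Y-V<b\leq Y\\b\equiv u\bmod a}}f(b)\ll\frac{V}{\varphi(a)\log Y}\exp\Biggl(\sum_{p\leq Y}\frac{f(p)}p\Biggr).\]
We use it with $Y=(x+H)/a$, $V=H/a$, and $f$ the restriction of $d$ to the integers free of prime factors $p\leq y_a$. Summing over the classes and over $a$, we see that the remaining $c$ contribute
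\begin{equation}\label{shiu}
\ll H\log x\sum_{a\leq z}\frac{G(a)}{a\log^2y_a}.
\end{equation}
By \eqref{satotate}, the terms $a\leq z^{1/2}$ of this sum give $O((\log z)^{-1-\kappa})$. For the other terms, define the integer $r\geq1$ by $z^{1/(r+1)}<y_a\leq z^{1/r}$. Fix $r$, and put $y:=z^{1/r}\geq2$ and $\sigma:=1/(10\log y)<1/6$. Since $p^\sigma=1+O(\log p/\log y)$ for $p\leq y$, Rankin's trick bounds the corresponding sum of $G(a)/a$ by
\[z^{-\sigma/2}\prod_{p\leq y}\sum_{\ell\geq0}\frac{G(p^\ell)}{p^{\ell(1-\sigma)}}\ll e^{-r/20}(\log z)^{1-\kappa}.\]
As $\sum_r(r+1)^2e^{-r/20}$ converges, these terms also give $O((\log z)^{-1-\kappa})$. Finally $\log z\gg\log x$, so \eqref{shiu} is $O(H(\log x)^{-\kappa})$.
\end{proof}

\begin{lemma}\label{lemma3} Let $C,T\geq1$ and $0\leq\sigma\leq1/3$, and put
\[D_C(\sigma,u):=\sum_{C\leq c<2C}\frac{S(k^2,1;c)}{c^{1+2\sigma+2iu}}.\]
For any interval $I$ of length $T$ we have
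\[\int_I|D_C(\sigma,u)|^2\,du\ll C^{-4\sigma}\left(C(\log2C)^{-2\kappa}+TC^\eps\right).\]
\end{lemma}

\begin{proof} Let $u_0$ be the midpoint of $I$. The indicator function of $I$ is at most $2(\sin v/v)^2$, where $v:=(u-u_0)/(2T)$. The integral of this majorant against $(c'/c)^{2iu}$ is $O(T)$, and it vanishes unless $2|\log(c'/c)|\leq1/T$. Hence the left hand side is
\[\ll TC^{-1-4\sigma}\sum_{C\leq c<2C}F(c)\sum_{\substack{C\leq c'<2C\\|c'-c|\leq C/T}}F(c').\]
By Lemma~\ref{lemma2}, the inner sum is $\ll(C/T)(\log2C)^{-\kappa}+C^\eps$, and the sum of $F(c)$ is $\ll C(\log2C)^{-\kappa}$.
\end{proof}

\section{The square mean of spectral exponential sums}\label{section4}

We introduce the notation
\[R(X,T):=\sum_{t_j\leq T}X^{it_j},\qquad T_0:=A^{1/6}(\log A)^{-2\kappa/3}.\]
The following result sharpens \cite[Th.~3]{BBHM} around the critical height $T=A^{1/6}$.

\begin{theorem}\label{thm3} For $A>2$ and $\eps>0$ we have
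\[\frac1A\int_{A/2}^{2A}|R(X,T)|^2\,dX\ll_\eps\begin{cases}
T^3,&1\leq T\leq T_0;\\
(T_0T)^{3/2}+T^{2+\eps},&T_0<T\leq A^{1/2}.\end{cases}\]
\end{theorem}

We begin by exchanging the average over $X$ for an average over the position of a short spectral window. Let
\[g_\tau(t):=A^{it}e^{-(t-\tau)^2},\qquad Z(\tau):=\sum_jg_\tau(t_j),\qquad Z^*(\tau):=\sum_{t_j\leq T}g_\tau(t_j).\]
Then $\int_\RR Z^*(\tau)e^{iy\tau}d\tau=\sqrt\pi\,e^{-y^2/4}R(Ae^y,T)$, so that by Plancherel's theorem
\[\int_\RR e^{-y^2/2}|R(Ae^y,T)|^2\,dy=2\int_\RR|Z^*(\tau)|^2\,d\tau.\]
If $T$ lies between $t_j$ and $\tau$, then $(t_j-\tau)^2\geq(t_j-T)^2+(T-\tau)^2$. In view of \eqref{local}, both $Z^*(\tau)-Z(\tau)$ for $0\leq\tau\leq T$ and $Z^*(\tau)$ for $\tau>T$ are $O(Te^{-(T-\tau)^2})$. Likewise $Z^*(\tau)\ll e^{-\tau^2}$ for $\tau<0$. We conclude that
\begin{equation}\label{unsmoothing}
\frac1A\int_{A/2}^{2A}|R(X,T)|^2\,dX\ll T^2+\int_0^T|Z(\tau)|^2\,d\tau,\qquad T\geq1.
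\end{equation}
Since $Z(\tau)\ll1+\tau$ by \eqref{local}, the first case of Theorem~\ref{thm3} follows. For the second case we study the weighted sums
\[Z_k(\tau):=\sum_j\alpha_j\lambda_j(k^2)g_\tau(t_j).\]

\begin{lemma}\label{lemma4} For $2\leq T\leq A^{1/2}$ and $1\leq k\leq T$ we have
\[\int_T^{2T}|Z_k(\tau)|^2\,d\tau\ll kT_0^3+T^2A^\eps.\]
\end{lemma}

\begin{proof} Let $T\leq\tau\leq2T$, and apply \eqref{kuznetsov} with $m=k^2$ and $h(t)=g_\tau(t)+g_\tau(-t)$. By the trivial bound $\lambda_j(m)\ll m$, the terms $g_\tau(-t_j)$ contribute $O(k^2e^{-\tau^2})=O(1)$. The integral on the left is $O(T^\eps)$. In the diagonal term, we replace $\tanh(\pi t)$ by $1$ and get
\[\int_\RR t\tanh(\pi t)g_\tau(t)\,dt\ll1+(\tau+\log A)e^{-(\log A)^2/4}\ll1.\]

Next we simplify the Bessel integral, writing $x:=4\pi k/c$. In the part containing $g_\tau(-t)$, we move to the line $\Im t=-1/4-\eps$. By \eqref{poisson}, Stirling's formula and $\tau\leq2A^{1/2}$, this part is
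\[\ll x^{1/2+2\eps}A^{-1/4-\eps}\tau^{1/2-2\eps}\ll x^{1/2+2\eps}.\]
In the part containing $g_\tau(t)$, we insert the integrated form of $(x^{-\nu}J_\nu(x))'=-x^{-\nu}J_{\nu+1}(x)$, namely
\[J_\nu(x)=\frac{(x/2)^\nu}{\Gamma(1+\nu)}+E_\nu(x),\qquad E_\nu(x):=-\int_0^x(x/y)^\nu J_{\nu+1}(y)\,dy.\]
The function $E_\nu(x)$ is entire in $\nu$, and \eqref{poisson} gives $E_\nu(x)\ll x^{\Re\nu+2}/|\Gamma(\nu+3/2)|$ for $\Re\nu>-3/2$. We move the integral containing $E_{2it}(x)$ to the line $\Im t=3/4-\eps$, where it is
\[\ll x^{1/2+2\eps}A^{-3/4+\eps}\tau^{3/2-2\eps}\ll x^{1/2+2\eps}.\]
The only pole crossed is at $t=i/2$. As $E_{-1}(x)=-J_1(x)\ll\min(x,1)$, its residue obeys the same bound. By Weil's bound, these errors contribute $O(k^{1/2+2\eps})$ to the sum over $c$. Altogether,
\begin{equation}\label{mainterm}
Z_k(\tau)=\frac{2i}\pi\sum_{c=1}^\infty\frac{S(k^2,1;c)}c\int_\RR\Bigl(\frac{2\pi k}c\Bigr)^{2it}\frac{t\,g_\tau(t)\,dt}{\Gamma(1+2it)\cosh(\pi t)}+O(T^{1/2+2\eps}).
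\end{equation}
The error term is admissible.

Put $C_0:=kA^{1/2}/T$, and note that $1\leq C_0\leq A^{1/2}$. We split the sum in \eqref{mainterm} into blocks $C\leq c<2C$ with $C=1,2,4,\dots$. In each block we integrate over the line $t=\tau+v-i\sigma$, $v\in\RR$, where $\sigma:=0$ if $C\leq C_0$ and $\sigma:=1/3$ if $C>C_0$. On this line,
\[\frac{t}{\Gamma(1+2it)\cosh(\pi t)}\ll(1+|\tau+v|)^{1/2-2\sigma}\ll T^{1/2-2\sigma}(1+|v|).\]
Therefore the block is
\[\ll T^{1/2}C_0^{2\sigma}\int_\RR(1+|v|)e^{-v^2}|D_C(\sigma,\tau+v)|\,dv.\]
By Minkowski's inequality and Lemma~\ref{lemma3}, its norm in $L^2([T,2T])$ is
\[\ll T^{1/2}(C_0/C)^{2\sigma}\left(C^{1/2}(\log2C)^{-\kappa}+T^{1/2}C^\eps\right).\]
Summing over $C$, we get $O\bigl((TC_0)^{1/2}(\log2C_0)^{-\kappa}+TA^\eps\bigr)$. If $C_0\geq A^\eps$, then the square of the first term is $\ll kA^{1/2}(\log A)^{-2\kappa}=kT_0^3$. Otherwise the first term is absorbed by the second.
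\end{proof}

Now let $T_0\leq T\leq A^{1/2}$ and $1\leq K\leq T$. By \eqref{weights},
\[\frac{2}{\zeta(2)}Z(\tau)=\sum_{k\leq K}\frac{w(k/K)}kZ_k(\tau)+\sum_j\alpha_jr_j(K)g_\tau(t_j).\]
By Lemma~\ref{lemma4}, the first sum has norm $O(K^{1/2}T_0^{3/2}+TA^\eps)$ in $L^2([T,2T])$. For the second sum, the Cauchy--Schwarz inequality and \eqref{local} yield
\[\int_T^{2T}\Biggl|\sum_j\alpha_jr_j(K)g_\tau(t_j)\Biggr|^2d\tau\ll T\sum_j\alpha_j|r_j(K)|^2\int_T^{2T}e^{-(t_j-\tau)^2}d\tau.\]
The last integral is $O(1)$ for all $j$, and $O(e^{-t_j})$ for $t_j>4T$. By Lemma~\ref{lemma1}, the right hand side is therefore $O(T^3/K+T^{2+\eps})$. Since $A\leq T^7$, we arrive at
\begin{equation}\label{beforeoptimizing}
\int_T^{2T}|Z(\tau)|^2\,d\tau\ll KT_0^3+\frac{T^3}K+T^{2+\eps}.
\end{equation}
With $K:=\min\bigl(T,(T/T_0)^{3/2}\bigr)$, this is $O((T_0T)^{3/2}+T^{2+\eps})$. We use this bound on the dyadic intervals covering $[T_0,T]$ in \eqref{unsmoothing}, and we note that $[0,T_0]$ contributes $O(T_0^3)$. Theorem~\ref{thm3} follows.

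\begin{remark}\label{remark2} If the term $C(\log2C)^{-2\kappa}$ could be deleted from Lemma~\ref{lemma3}, then the choice $K=T$ would give the conjectured bound $A^{1+\eps}$ in Theorem~\ref{thm1}. The critical case is $k=1$, with $T$ close to $A^{1/6}$ and $C$ close to $A^{1/3}$. There we estimate sums of $S(1,1;c)$ over intervals of length about $c^{1/2}$ by absolute values. Since $\sum_{c\leq x}|S(1,1;c)|/\sqrt c\asymp x(\log x)^{-\kappa}$ by \cite{JiLa,Xi}, any further gain along these lines requires cancellation between the Kloosterman sums in such intervals. We have not been able to prove such cancellation.
\end{remark}

\section{The error term in long and short intervals}\label{section5}

Here we prove Theorem~\ref{thm1} and the first case of Theorem~\ref{thm2}. We argue as in \cite{ChGu} and \cite[\S4]{BBHM}, but with Minkowski's inequality in place of the Cauchy--Schwarz inequality, which would cost a logarithm. Iwaniec's explicit formula \cite[Lemma~1]{Iw} reads
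\[\Psi_\Gamma(X)=X+2\Re\sum_{t_j\leq T}\frac{X^{1/2+it_j}}{1/2+it_j}+O\left(\frac XT\log^2X\right),\qquad2<T\leq\frac{X^{1/2}}{\log^2X}.\]
We use it with $T_1:=A^{1/2}/(2\log^2A)$, which is admissible for $A/2\leq X\leq2A$ and makes the error term $O(A^{1/2}\log^4A)$. For $1\leq U\leq T_1$, put
\[W(X,U):=\sum_{U<t_j\leq T_1}\frac{X^{it_j}}{1/2+it_j},\qquad\text{and let}\qquad\|f\|^2:=\frac1A\int_{A/2}^{2A}|f(X)|^2\,dX.\]
Theorem~\ref{thm3} shows that $\|R(\cdot,T)\|/T\ll\min(T^{1/2},T_0^{3/4}T^{-1/4})+A^\eps$ for $1\leq T\leq T_1$. Hence, by partial summation,
\begin{equation}\label{Wbound}
\|W(\cdot,U)\|\ll\frac{\|R(\cdot,U)\|}U+\frac{\|R(\cdot,T_1)\|}{T_1}+\int_U^{T_1}\|R(\cdot,T)\|\,\frac{dT}{T^2}
\ll\frac{T_0^{3/4}}{(T_0+U)^{1/4}}+A^\eps.
\end{equation}
As $\Psi_\Gamma(X)-X=2X^{1/2}\Re W(X,1)+O(A^{1/2}\log^4A)$, the square mean in Theorem~\ref{thm1} is $O(AT_0)$. This proves Theorem~\ref{thm1}.

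Next, let $A^{-3/8}\leq\eta\leq A^{-1/6}$, and take $U:=1/\eta$. For $A\leq X\leq2A$, the explicit formula shows that $\Psi_\Gamma(X)-\Psi_\Gamma(X-\eta X)-\eta X$ equals
\[2X^{1/2}\,\Re\left(\int_{1-\eta}^1R(\xi X,U)\,\frac{d\xi}{\sqrt\xi}+W(X,U)-\sqrt{1-\eta}\,W(X-\eta X,U)\right)+O(A^{1/2}\log^4A).\]
All the arguments $\xi X$ lie in $[A/2,2A]$. By Theorem~\ref{thm3} and \eqref{Wbound}, the square mean of this expression is
\[\ll A\eta^2\|R(\cdot,U)\|^2+A\|W(\cdot,U)\|^2+A^{1+\eps}\ll AT_0^{3/2}\eta^{1/2}+A^{1+\eps}.\]
Here $AT_0^{3/2}=A^{5/4}(\log A)^{-\kappa}$, and the last term can be dropped because $A^{5/4}\eta^{1/2}\geq A^{17/16}$. This is the first case of Theorem~\ref{thm2}.

\section{The error term in very short intervals}\label{section6}

It remains to prove Theorem~\ref{thm2} for $0<\eta<A^{-3/8}$. We follow the arithmetic approach of Bykovskii~\cite{By} and Soundararajan--Young~\cite{SoYo}, and we exploit the average over $X$ through the large sieve and Heath-Brown's fourth moment bound \cite{HB}. The results of \cite{HB} were applied to the pointwise problem in \cite{AR,Kan}.

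For $n\geq3$, let
\[\rho_q(n):=\#\{y\bmod q:\ y^2+ny+1\equiv0\bmod q\},\qquad L_n(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^\infty\frac{\rho_q(n)}{q^s}.\]
We need two facts from \cite[\S2]{SoYo}, where $L_n(s)$ is denoted by $L(s,n^2-4)$. First,
\begin{equation}\label{classnumbers}
\Psi_\Gamma(X)=2\sum_{3\leq n\leq X^{1/2}+X^{-1/2}}\sqrt{n^2-4}\,L_n(1).
\end{equation}
Second, if $n^2-4=D\ell^2$ with a fundamental discriminant $D$, then $L_n(s)$ is the product of $L(s,\chi_D)$ and a Dirichlet polynomial which is $O(n^\eps)$ for $\Re s\geq1/2$. In particular, $L_n(s)$ is entire and $L_n(1)\ll n^\eps$.

Put $N:=A^{1/2}$. A given $D$ arises from $O(\log N)$ integers $n\leq3N$, because $(n+\sqrt{n^2-4})/2$ is a unit in $\QQ(\sqrt D)$. By \cite[Th.~2]{HB}, the sum of $|L(1/2+it,\chi_D)|^4$ over the fundamental discriminants $1<D\leq M$ is $O((M(1+|t|))^{1+\eps})$. The Cauchy--Schwarz inequality now gives
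\begin{equation}\label{secondmoment}
\sum_{3\leq n\leq3N}|L_n(1/2+it)|^2\ll N^{3/2+\eps}(1+|t|).
\end{equation}

Let $H:=\lceil2\eta N\rceil$, so that $1\leq H\leq3N^{1/4}$. Write $b_n:=L_n(1)-1$ and $\Delta_h(m):=\sum_{m<n\leq m+h}b_n$. We claim that
\begin{equation}\label{variance}
\frac1N\sum_{2\leq m\leq2N}|\Delta_h(m)|^2\ll N^\eps\left(1+H^{3/2}N^{-1/4}\right),\qquad h=1,\dots,H.
\end{equation}
Fix a smooth function $v$ supported in $[1,2]$ with integral $1$, and let $Q:=H^{1/2}N^{3/4}$. By Mellin inversion,
\begin{equation}\label{approximation}
\frac{\zeta(2)}Q\sum_qv\Bigl(\frac qQ\Bigr)\rho_q(n)=L_n(1)+\frac{\zeta(2)}{2\pi i}\int_{(1/2)}\tilde v(s)Q^{s-1}\frac{\zeta(s)}{\zeta(2s)}L_n(s)\,ds.
\end{equation}
On the other hand, detecting the congruence $y+\bar y+n\equiv0\bmod q$ by additive characters and reducing the fractions, we find
\[\rho_q(n)=\frac{\varphi(q)}q\sum_{r\mid q}\frac1{\varphi(r)}\sideset{}{^*}\sum_{a\bmod r}S(a,a;r)\,e\Bigl(\frac{an}r\Bigr).\]
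The terms $r=1$ contribute $1+O(Q^{-1}\log Q)$ to the left hand side of \eqref{approximation}. Using also \eqref{secondmoment}, we obtain a decomposition
\[b_n=\sum_{2\leq r\leq2Q}\beta_r\sideset{}{^*}\sum_{a\bmod r}S(a,a;r)\,e\Bigl(\frac{an}r\Bigr)+b_n',\qquad
\beta_r\ll\frac1{r\varphi(r)},\qquad\sum_{3\leq n\leq3N}|b_n'|^2\ll\frac{N^{3/2+\eps}}Q,\]
with $\beta_r$ independent of $n$. By the Cauchy--Schwarz inequality, the $b_n'$ contribute $O(H^2N^{1/2+\eps}/Q)$ to \eqref{variance}. We split the sum over $r$ into ranges $M\leq r<2M$. By Parseval's identity,
\[\sum_{a=1}^{r-1}\Biggl|\sum_{n=1}^he\Bigl(\frac{an}r\Bigr)\Biggr|^2\leq r\min(h,r).\]
The reduced fractions $a/r$ in such a range are $(2M)^{-2}$-spaced modulo $1$. Hence, by the dual large sieve inequality and Weil's bound, the range contributes
\[\ll\frac{N+M^2}N\sum_{M\leq r<2M}r^{-2+\eps}\min(H,r)\ll M^\eps\left(1+\frac{MH}N\right).\]
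In total, the left hand side of \eqref{variance} is $\ll N^\eps(1+QH/N+H^2N^{1/2}/Q)$, and the claim follows from our choice of $Q$.

Finally, for $A\leq X\leq2A$, let $x:=X^{1/2}+X^{-1/2}$, let $x'$ be the same quantity for $X-\eta X$, and put $m:=\lfloor x\rfloor$ and $m':=\lfloor x'\rfloor$. Then $2\leq m'\leq m\leq2N$ and $m-m'\leq H$. Moreover,
\[2\sum_{m'<n\leq m}\sqrt{n^2-4}=\eta X+O(N),\qquad\sum_{m'<n\leq m}\bigl|\sqrt{n^2-4}-x\bigr|\,|b_n|\ll H^2N^\eps\ll N.\]
Thus \eqref{classnumbers} gives
\[\Psi_\Gamma(X)-\Psi_\Gamma(X-\eta X)-\eta X=2x\sum_{m'<n\leq m}b_n+O(N).\]
The length of the last sum depends on $X$, so we use the telescoping identity
\[\sum_{m'<n\leq m}b_n=\frac1H\sum_{m'<n\leq m}\Delta_H(n)+\frac1H\sum_{h=1}^H\bigl(\Delta_h(m')-\Delta_h(m)\bigr).\]
It implies that
\[\Biggl|\sum_{m'<n\leq m}b_n\Biggr|^2\ll\frac1H\sum_{h=1}^H\left(|\Delta_H(m+1-h)|^2+|\Delta_h(m')|^2+|\Delta_h(m)|^2\right).\]
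Each value of $m$, and each value of $m'$, is taken on a set of $X$ of measure $O(N)$. Therefore \eqref{variance} bounds the square mean in Theorem~\ref{thm2} by
\[\ll A^{1+\eps}\left(1+H^{3/2}N^{-1/4}\right)\ll A^{1+\eps}+A^{13/8+\eps}\eta^{3/2}.\]
The two terms are equal at $\eta=A^{-5/12}$, and the remaining cases of Theorem~\ref{thm2} follow.

\end{document}
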